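\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of Composition C*-algebras]{Exact Structure and Classification of Linear-fractional Composition C*-algebras}
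\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a set of linear-fractional, non-automorphism self-maps of $\ID$, and let $V$ consist of the points of $\IT$ that these maps send into $\IT$, together with their images. When $V$ is countable, we determine the C$^*$-algebra $C^*(S,\cK)$ generated by the induced composition operators and the compact operators on $H^2(\ID)$ up to unitary equivalence, and not merely modulo $\cK$. A weighted graph on $V$ yields a complete isomorphism invariant. Countability cannot be dropped: the Hausdorff dimension of $V$ is an isomorphism invariant of $C^*(S,\cK)$ that the quotient by $\cK$ does not detect. We also decide, for every set of linear-fractional self-maps, whether the composition operators alone generate $\cK$. In particular, the non-parabolic maps in this class that have a boundary fixed point give exactly one algebra $C^*(C_\varphi,\cK)$ and exactly three algebras $C^*(C_\varphi)$.
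\end{abstract}

\maketitle

\section{Introduction}

Composition with an analytic self-map $\varphi$ of the unit disk $\ID$ defines a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(\ID)$. C$^*$-algebras built from these operators have usually been studied by adjoining the unilateral shift $T_z$ or the ideal $\cK$ of compact operators and then passing to the quotient by $\cK$. For automorphisms of $\ID$, Jury identified such quotients with crossed products of $C(\IT)$, where $\IT$ is the unit circle \cite{JuryG,JuryF}. Variants involving finite Blaschke products or other Toeplitz operators appear in \cite{Hamada,SA}.

Let $\cN$ be the set of nonconstant linear-fractional self-maps of $\ID$ that are not automorphisms. If $\varphi\in\cN$ and $\|\varphi\|_\infty<1$, then $C_\varphi$ is compact. Every other $\varphi\in\cN$ sends exactly one point $\zeta\in\IT$ to a point $\eta\in\IT$, and the earlier work falls into three cases.
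\begin{enumerate}
\item If $\zeta\neq\eta$, Kriete, MacCluer, and Moorhouse described $C^*(C_\varphi,\cK)/\cK$ by $2\times2$ matrix functions on an interval \cite{KMM07,KMM10}. They treated certain finite collections of maps in \cite{KMM09}.
\item If $\zeta=\eta$ and $\varphi'(\zeta)=1$, the same authors showed that the quotient is $C([0,1])$ \cite{KMM10}.
\item If $\zeta=\eta$ and $\varphi'(\zeta)\neq1$, Quertermous proved that the quotient is the unitization of a crossed product $C_0((0,1])\rtimes\IZ$ \cite{Q}. She obtained similar results for the set of all maps in $\cN$ that fix $\zeta$, and for finitely many of them whose derivatives at $\zeta$ have logarithms that are linearly independent over $\IZ$.
\end{enumerate}
Quertermous later announced a study of arbitrary finite subsets of $\cN$ \cite{Qtalk}. We know of no published account, but we claim no priority for the description of the quotient when there are finitely many generators.

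In this paper, we determine the algebras themselves, decide when two of them are isomorphic, and find out when $\cK$ has to be adjoined. For a set $S$ of self-maps, $C^*(S)$ denotes the unital C$^*$-algebra generated by $\{C_\varphi:\varphi\in S\}$, and $C^*(S,\cK)=C^*(S)+\cK$. If $S\subseteq\cN$, the \emph{contact set} $V(S)$ consists of the points $\zeta$ and $\eta$ that arise as above from members of $S$. Section \ref{prelim} introduces a concrete copy $\cW_\Lambda$, acting on $L^2(0,\infty)$, of the crossed product of $C_0((0,1])$ by a subgroup $\Lambda$ of the multiplicative group $\IR^+$.

In Section \ref{normalsection}, we construct a single unitary operator that turns all of the composition operators attached to a given countable contact set into weighted dilations, up to Hilbert--Schmidt errors.

Section \ref{structuresection} contains the main results. We regard each map as an edge from $\zeta$ to $\eta$ of weight $|\varphi'(\zeta)|$. For a component $\Sigma$ of the resulting graph, the weights of the closed walks form a group $\Lambda_\Sigma$. If $V(S)$ is countable and nonempty, then $C^*(S,\cK)$ is unitarily equivalent to
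\[
\cK+\IC I+\bigoplus_\Sigma\cK(\ell^2(\Sigma))\otimes\cW_{\Lambda_\Sigma}
\]
(Theorem \ref{structure}). The maps need not share a fixed point, no independence is assumed, and $S$ may be uncountable. The cardinalities $|\Sigma|$ and the groups $\log\Lambda_\Sigma$, each taken up to scaling, classify these algebras, apart from one coincidence (Theorem \ref{classification}).

The same invariants classify the quotients for every $S\subseteq\cN$, so one would expect them to classify the algebras as well. In Section \ref{dimensionsection}, we show that this is false: $C^*(S,\cK)$ determines the Hausdorff dimension of $V(S)$. We do not obtain a complete invariant for uncountable contact sets.

Finally, in Section \ref{withoutK}, we list all sets $S$ of linear-fractional self-maps, automorphisms included, for which $\cK\not\subseteq C^*(S)$, and we identify $C^*(S)$ for the exceptional subsets of $\cN$. For single maps in cases (1) and (2), the question of containment was answered in \cite{KMM10} by means of irreducibility theorems of Guyker \cite{Guyker} and of Montes-Rodr\'iguez, Ponce-Escudero, and Shkarin \cite{MPS}. Guyker's theorem concerns maps with a fixed point in $\ID$, so it leaves open the maps in case (3) with $\varphi'(\zeta)<1$.

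\section{Preliminaries}\label{prelim}

\subsection{Operators on $H^2(\ID)$ and Their Half-plane Forms}
We write $[A]$ for the coset of an operator $A$ modulo $\cK$ and $\|A\|_2$ for its Hilbert--Schmidt norm. The reproducing kernel of $H^2(\ID)$ at $z$ is $K_z$, and $k_z=K_z/\|K_z\|$. The $n$th iterate of $\varphi$ is $\varphi_n$. Standard facts about composition operators can be found in \cite{CM}.

Let $\Upsilon=\{w:\RE w>0\}$ and $L=L^2(0,\infty)$. Put $e_a(\xi)=e^{-a\xi}$, and let $\hat g(w)=\langle g,e_{\bar w}\rangle$ be the Laplace transform of $g\in L$. By the Paley--Wiener theorem, $\|g\|^2=\frac1{2\pi}\int_\IR|\hat g(iy)|^2dy$.

For $v\in\IT$, the function $\omega_v(z)=(v+z)/(v-z)$ maps $\ID$ onto $\Upsilon$ and satisfies
\begin{equation}\label{kernelid}
\tfrac12(\omega_v(z)+1)\overline{(\omega_v(z')+1)}=\frac{\omega_v(z)+\overline{\omega_v(z')}}{1-z\overline{z'}}.
\end{equation}
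If $u\in\IT\setminus\{v\}$, then comparing values at $0$, $u$, and $v$ gives
\begin{equation}\label{change}
\omega_u=-iy_u+\frac{q_u}{\omega_v-iy_u},\quad\text{where } iy_u=\omega_v(u),\quad q_u=1+y_u^2=\frac4{|u-v|^2}.
\end{equation}
By (\ref{kernelid}), the familiar map
\[
W_vg=2^{-1/2}(\omega_v+1)\,(\hat g\circ\omega_v)
\]
is a unitary operator from $L$ onto $H^2(\ID)$. Up to a unimodular factor,
\begin{equation}\label{kernelform}
W_v^*k_z=\sqrt{2x}\,e_{x-iy},\qquad\text{where } x+iy=\omega_v(z).
\end{equation}

On $L$, let $M_f$ be multiplication by $f$, let $E_a=M_{e_a}$, and define
\[
(D_tg)(\xi)=t^{1/2}g(t\xi)\quad(t>0),\qquad (Jg)(\xi)=\int_0^\xi e^{s-\xi}g(s)\,ds.
\]
The operators $D_t$ are unitary, and $D_tM_fD_t^*=M_{f(t\,\cdot)}$. Integrating the square of the kernel of $JE_c$ shows that
\begin{equation}\label{JHS}
\|JE_c\|_2^2=(4\RE c)^{-1}\qquad(c\in\Upsilon).
\end{equation}

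Suppose $\varphi\in\cN$ and $\varphi(\zeta)=\eta$ for some $\zeta,\eta\in\IT$. Then $\omega_\eta\circ\varphi\circ\omega_\zeta^{-1}$ is an affine self-map of $\Upsilon$ that is not onto. Hence
\begin{equation}\label{data}
\omega_\eta\circ\varphi=(\omega_\zeta+c)/t,\qquad t=|\varphi'(\zeta)|,\quad c\in\Upsilon.
\end{equation}
We call $(\zeta,\eta,t,c)$ the \emph{data} of $\varphi$. Every point of $\IT\times\IT\times\IR^+\times\Upsilon$ occurs in this way.

\begin{lemma}\label{halfplane}
If $\varphi\in\cN$ has data $(\zeta,\eta,t,c)$, then
\[
W_\zeta^*C_\varphi W_\eta=t^{-1/2}\big(I+(c+t-1)J\big)E_cD_t.
\]
\end{lemma}
\begin{proof}
We have $\widehat{E_cD_tg}(w)=t^{-1/2}\hat g((w+c)/t)$ and $\widehat{Jg}(w)=\hat g(w)/(w+1)$. By (\ref{data}), the Laplace transform of $W_\zeta^*C_\varphi W_\eta g$ is
\[
\frac{w+c+t}{t(w+1)}\,\hat g\Big(\frac{w+c}t\Big)=t^{-1/2}\Big(1+\frac{c+t-1}{w+1}\Big)\widehat{E_cD_tg}(w).\qedhere
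\]
\end{proof}

\subsection{Crossed Products by Groups of Dilations}
Write $C_0=C_0([0,\infty))$. For a subgroup $\Lambda$ of $\IR^+$, taken with the discrete topology, set
\[
\cW_\Lambda=\overline{\operatorname{span}}\{M_fD_t:f\in C_0,\ t\in\Lambda\}.
\]
Let $\cJ_\Lambda$ be the ideal of $\cW_\Lambda$ obtained by also requiring $f(0)=0$. We refer to \cite{Williams} for crossed products and to \cite{Blackadar} for K-theory.

\begin{lemma}\label{expectation}
There is a faithful conditional expectation $\cE$ of $\IC I+\cW_\Lambda$ onto $\{M_f:f\in\IC+C_0\}$ with $\cE(M_fD_t)=0$ for $f\in C_0$ and $t\neq1$. Moreover, the following hold.
\begin{enumerate}
\item $I\notin\cW_\Lambda$, and $\IC I+\cW_\Lambda$ contains no nonzero compact operator.
\item $\cW_\Lambda$ is canonically isomorphic to $C_0\rtimes\Lambda$.
\item $\cW_\Lambda$ is not the direct sum of two nonzero closed ideals.
\end{enumerate}
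\end{lemma}
\begin{proof}
Let $N_s$ be multiplication by $\xi^{is}$, so that $N_sM_fD_tN_s^*=t^{-is}M_fD_t$. For $X\in\IC I+\cW_\Lambda$, the function $s\mapsto N_sXN_s^*$ is almost periodic in norm. Let $\cE(X)$ be its mean value. A nonnegative almost periodic function of mean zero vanishes, so $\cE$ is faithful.

Since $\cE(\cW_\Lambda)=\{M_f:f\in C_0\}$, we have $I\notin\cW_\Lambda$. If $X$ is compact, then $\cE(X^*X)$ is a compact multiplication operator and is therefore zero. This proves (1). The canonical surjection $C_0\rtimes\Lambda\to\cW_\Lambda$ intertwines $\cE$ with the canonical expectation of the crossed product. The latter is faithful because $\Lambda$ is abelian, and (2) follows.

Suppose $\cW_\Lambda=\cA_1\oplus\cA_2$. The projection onto $\overline{\cA_1L}$ commutes with $M_f$ for all $f\in C_0$, so it is $M_g$ for a characteristic function $g$. The operator $M_{ge_1}$ lies in $\cA_1$ and is fixed by $\cE$. Thus $g$ agrees almost everywhere with a continuous function, and so it is constant.
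\end{proof}

The substitution $x=e^{-\xi}$ turns dilation by $t$ into the map $x\mapsto x^t$ of $(0,1]$. Thus the crossed products in \cite{Q} are among the algebras $\cW_\Lambda$. By (2) and the exactness of crossed products,
\[
\cW_\Lambda/\cJ_\Lambda\cong C(\widehat\Lambda)\qquad\text{and}\qquad\cJ_\Lambda\cong C_0(\IR)\rtimes\log\Lambda,
\]
where $\log\Lambda$ acts by translation.

By a \emph{trace} we mean a nonzero, densely defined, lower semicontinuous trace. The idea of recovering a subgroup of $\IR$ from a real-valued index goes back to Douglas \cite{Douglas}. We use it through the following theorem of Connes \cite{Connes}. Suppose $\IR$ acts on a unital C$^*$-algebra $B$ with generator $\delta$ and invariant tracial state $\phi$. Then there is an isomorphism $K_1(B)\to K_0(B\rtimes\IR)$ under which the class of a smooth unitary $w\in M_n(B)$ has dual trace $\frac1{2\pi i}(\phi\otimes\operatorname{Tr})(\delta(w)w^*)$.

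\begin{lemma}\label{trace}
If $\Lambda$ is infinite cyclic, then $\cJ_\Lambda$ has traces that are not proportional. If $\Lambda$ is dense in $\IR^+$, then $\cJ_\Lambda$ has a unique trace up to scaling, and the range of this trace on $K_0(\cJ_\Lambda)$ is a positive multiple of $\log\Lambda$.
\end{lemma}
\begin{proof}
Let $G=\log\Lambda$, and write $u_g$ for the canonical unitaries of $C_0(\IR)\rtimes G$. Every nonzero $G$-invariant Radon measure on $\IR$, composed with the canonical expectation, gives a trace. When $G$ is cyclic, the counting measures on different cosets give traces that are not proportional.

Let $G$ be dense, and let $\tau$ be a trace. It is finite on the Pedersen ideal, which contains $fu_g$ for all $f\in C_c(\IR)$. On $C_c(\IR)$ it is given by a $G$-invariant Radon measure, hence by a multiple of Lebesgue measure. Let $g\neq0$. If $f=f_1f$, where $f_1$ is supported in an interval of length less than $|g|$, then $\tau(fu_g)=\tau(fu_gf_1)=0$. By a partition of unity, $\tau(fu_g)=0$ for all $f\in C_c(\IR)$. For $f\in C_c(\IR)$ with $0\le f\le1$, these values determine the bounded functional $X\mapsto\tau(fXf)$. Since $\tau(X)=\sup_f\tau(fXf)$ for $X\geq0$, uniqueness follows.

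Normalize $\tau$ by Lebesgue measure. By continuity of $K_0$, it suffices to compute its range on $K_0(C_0(\IR)\rtimes G_0)$ for the finitely generated subgroups $G_0\neq\{0\}$ of $G$. The Fourier transform identifies $C_0(\IR)\rtimes G_0$ with the crossed product of $C(\widehat{G_0})$ by the linear flow on the torus $\widehat{G_0}$. It identifies $\tau$ with a fixed multiple of the trace dual to Haar measure. For a smooth unitary matrix function $w$ on this torus, $\operatorname{Tr}(\delta(w)w^*)=\delta(\det w)/\det w$. The function $\det w$ is the product of a character $g\in G_0$ and the exponential of a smooth function. Hence the Haar integral of $\operatorname{Tr}(\delta(w)w^*)$ is $ig$, and every $g\in G_0$ occurs. By Connes' theorem, the range is $G_0$ times a constant that does not depend on $G_0$.
\end{proof}

\section{A Simultaneous Normal Form}\label{normalsection}

Lemma \ref{halfplane} uses a different unitary operator at each point of $\IT$. We now deform countably many of these unitaries into isometries whose ranges decompose $H^2(\ID)$. The decomposition comes from an atomic Clark measure \cite{Clark}, and the isometric property is a form of the measure-preserving transformations of Boole and Letac \cite{Letac}. We prove both facts directly.

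Let $\delta_v$ and $\epsilon_{uv}$ be the standard basis vectors and matrix units of $\ell^2(V)$.

\begin{theorem}\label{normalform}
Let $V\subseteq\IT$ be countable and nonempty. There is a unitary operator $Z:\ell^2(V)\otimes L\to H^2(\ID)$ such that the isometries $Z_vg=Z(\delta_v\otimes g)$ satisfy
\begin{equation}\label{close}
\|(Z_v-W_v)E_a\|_2<\infty\qquad(v\in V,\ a\in\Upsilon).
\end{equation}
If $\varphi\in\cN$ has data $(\zeta,\eta,t,c)$ with $\zeta,\eta\in V$, then $Z^*C_\varphi Z$ is a Hilbert--Schmidt perturbation of
\[
B_\varphi:=\epsilon_{\zeta\eta}\otimes t^{-1/2}E_cD_t.
\]
\end{theorem}
\begin{proof}
List $V$ as $v_1,v_2,\dots$, and choose numbers $0<m_{v_n}\le2^{-n}$ such that $m_{v_n}\le2^{-n}|v_n-v_j|^2$ for all $j<n$. Then $\sum_{u\neq v}m_u|u-v|^{-2}<\infty$ for each $v\in V$. Set $\Omega=\sum_vm_v\omega_v$.

Fix $v\in V$, and use the notation of (\ref{change}). The numbers $\nu_u=m_uq_u/m_v$, $u\neq v$, have a finite sum $\nu$. Since $|y_u|\le q_u$, we can sum (\ref{change}) to obtain a real constant $\beta_v$ with
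\begin{equation}\label{Psi}
\frac{\Omega}{m_v}=i\beta_v+\Psi_v\circ\omega_v,\qquad\Psi_v(w)=w+R_v(w),\qquad R_v(w)=\sum_{u\neq v}\frac{\nu_u}{w-iy_u}.
\end{equation}
Here $\RE R_v\geq0$ on $\Upsilon$, and $xR_v(x)\to\nu$ as $x\to+\infty$. Also, $\RE R_v\circ\omega_v$ is the Poisson integral of a discrete measure, so $\RE R_v(iy)=0$ for almost every $y$.

Put $h_v=2^{-1/2}(\omega_v+1)$ and
\[
Y_z=\sum_{v}\delta_v\otimes\overline{h_v(z)}\,e_{\overline{\Psi_v(\omega_v(z))}}\qquad(z\in\ID).
\]
By (\ref{Psi}) and (\ref{kernelid}),
\[
\langle Y_{z'},Y_z\rangle=\sum_v\frac{m_vh_v(z)\overline{h_v(z')}}{\Omega(z)+\overline{\Omega(z')}}=\frac1{1-z\overline{z'}}=\langle K_{z'},K_z\rangle.
\]
Thus $K_z\mapsto Y_z$ extends to an isometry. Let $Z$ be its adjoint. Then $Z$ is a coisometry, and $Z_vg=h_v\cdot(\hat g\circ\Psi_v\circ\omega_v)$. In other words, $Z_v=W_vA_v$, where $A_v$ is a contraction on $L$ and $\widehat{A_vg}=\hat g\circ\Psi_v$.

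If $F$ is bounded and analytic on $\Upsilon$ with $\RE F\ge0$, the Poisson formula and monotone convergence give
\begin{equation}\label{poisson}
\frac1\pi\int_\IR\RE F(iy)\,dy=\lim_{x\to+\infty}x\RE F(x).
\end{equation}
Let $a>0$. Applying (\ref{poisson}) to $F=1/(\Psi_v+a)$, we find that
\[
\|A_ve_a\|^2=\frac1{2\pi}\int_\IR\frac{dy}{|\Psi_v(iy)+a|^2}=\frac1{2\pi a}\int_\IR\RE F(iy)\,dy=\frac1{2a}=\|e_a\|^2.
\]
So $\ker(I-A_v^*A_v)$ contains every $e_a$, and $A_v$ is an isometry. The projection $Z^*Z$ is therefore the identity on each $\delta_v\otimes L$, and $Z$ is unitary.

For $a>0$ and almost every $y$, the Laplace transform of $(A_v-I)E_ag$ has the value $\int_0^\infty g\,(e_{a+\Psi_v(iy)}-e_{a+iy})\,d\xi$ at $iy$. Summing over an orthonormal basis gives
\begin{align*}
\|(A_v-I)E_a\|_2^2&=\frac1{2\pi}\int_\IR\|e_{a+\Psi_v(iy)}-e_{a+iy}\|^2dy\\
&=\frac1\pi\int_\IR\RE\Big(\frac1{2a}-\frac1{2a+R_v(iy)}\Big)dy=\frac{\nu}{4a^2},
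\end{align*}
where the last step is (\ref{poisson}). This proves (\ref{close}) for $a>0$. The general case follows because $E_a$ is $E_{\RE a}$ times a unitary operator.

By Lemma \ref{halfplane} and (\ref{JHS}), $C_\varphi-t^{-1/2}W_\zeta E_cD_tW_\eta^*$ is Hilbert--Schmidt. Since $E_cD_t=E_{c/2}D_tE_{c/(2t)}$, (\ref{close}) allows us to replace $W_\zeta$ and $W_\eta$ by $Z_\zeta$ and $Z_\eta$ in this expression.
\end{proof}

\section{The Structure and Classification of $C^*(S,\cK)$}\label{structuresection}

If $S\subseteq\cN$ and $V(S)$ is empty, then $C^*(S,\cK)=\IC I+\cK$. In this section and the next, all contact sets are assumed to be nonempty.

\subsection{The Structure of $C^*(S,\cK)$}
Let $S\subseteq\cN$ and $V=V(S)$. Form a graph with vertex set $V$ by drawing an edge of weight $t$ from $\zeta$ to $\eta$ for each $\varphi\in S$ with data $(\zeta,\eta,t,c)$. A walk may also traverse this edge backward, in which case the edge has weight $1/t$. The weight of a walk is the product of the weights of its steps.

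Let $T(u,v)$ be the set of weights of walks from $u$ to $v$. Then $T(v,v)$ is a subgroup of $\IR^+$ that depends only on the component $\Sigma\subseteq V$ containing $v$. We denote it by $\Lambda_\Sigma$. On $\ell^2(V)\otimes L$, define the C$^*$-algebras
\begin{align*}
\cI(S)&=\overline{\operatorname{span}}\{\epsilon_{uv}\otimes M_fD_t:u,v\in V,\ f\in C_0,\ t\in T(u,v)\},\\
\cM(S)&=\bigoplus_\Sigma\cM_\Sigma,\qquad\text{where }\cM_\Sigma=\cK(\ell^2(\Sigma))\otimes\cW_{\Lambda_\Sigma}.
\end{align*}
The direct sum is a $c_0$-sum. Applying Lemma \ref{expectation} to matrix entries shows that $I\notin\cI(S)$ and that $\IC I+\cI(S)$ contains no nonzero compact operator.

\begin{lemma}\label{generated}
The algebra $\cI(S)$ is the smallest C$^*$-algebra that contains $B_\varphi$ for every $\varphi\in S$ with $\|\varphi\|_\infty=1$. It is unitarily equivalent to $\cM(S)$.
\end{lemma}
\begin{proof}
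Each $B_\varphi$ lies in $\cI(S)$, and
\[
B_\varphi B_\varphi^*=t^{-1}\epsilon_{\zeta\zeta}\otimes E_{2\RE c},\qquad B_\varphi^*B_\varphi=t^{-1}\epsilon_{\eta\eta}\otimes E_{2\RE c/t}.
\]
By the Stone--Weierstrass theorem, the algebra generated by the $B_\varphi$ contains $\epsilon_{vv}\otimes M_f$ for all $v\in V$ and $f\in C_0$. As $e_cC_0$ is dense in $C_0$, it also contains $\epsilon_{\zeta\eta}\otimes M_fD_t$ for every edge. Adjoints and products along walks now give all of $\cI(S)$.

In each component $\Sigma$, fix a vertex $o$ and choose $s_v\in T(o,v)$ for $v\in\Sigma$. Then $T(u,v)=s_u^{-1}s_v\Lambda_\Sigma$ for $u,v\in\Sigma$. Hence conjugation by $\sum_v\epsilon_{vv}\otimes D_{s_v}$ carries $\cI(S)$ onto $\cM(S)$.
\end{proof}

\begin{theorem}\label{structure}
Let $S\subseteq\cN$.
\begin{enumerate}
\item If $V(S)$ is countable, then $C^*(S,\cK)$ is unitarily equivalent to
\[
\cK(\ell^2(V)\otimes L)+\IC I+\cM(S).
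\]
\item In all cases, there is a $*$-isomorphism $\Gamma:\IC I+\cI(S)\to C^*(S,\cK)/\cK$ with $\Gamma(\epsilon_{uv}\otimes X)=[W_uXW_v^*]$. Thus $C^*(S,\cK)/\cK$ is isomorphic to the unitization of $\cM(S)$.
\item The quotient map $C^*(S,\cK)\to C^*(S,\cK)/\cK$ has a $*$-homomorphic section if and only if $V(S)$ is countable.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) follows from Theorem \ref{normalform} and Lemma \ref{generated}.

For (2), let $F\subseteq V$ be finite, and let $Z$ be the unitary that Theorem \ref{normalform} provides for $F$. The functions $e_a$ span a dense subspace of $C_0$. So, by (\ref{close}), $(Z_v-W_v)X$ and $X(Z_v-W_v)^*$ are compact for $v\in F$ and $X\in\cW_{\IR^+}$. If $Y\in\cI(S)$ has all of its nonzero entries $Y_{uv}$ in $F\times F$, it follows that
\[
\Gamma(Y):=\sum_{u,v}[W_uY_{uv}W_v^*]=[ZYZ^*].
\]
The right side is an injective $*$-homomorphism on the C$^*$-algebra of such $Y$, and the left side does not depend on $F$. Hence $\Gamma$ extends to an isometric $*$-homomorphism on $\cI(S)$. Its unital extension is injective because $\cI(S)$ has no identity. Lemma \ref{halfplane} gives $\Gamma(B_\varphi)=[C_\varphi]$, so the range of $\Gamma$ is $C^*(S,\cK)/\cK$ by Lemma \ref{generated}.

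If $V$ is countable, then (1) provides a section. If $V$ is uncountable, a section would send the elements $\Gamma(\epsilon_{vv}\otimes E_1)$ to uncountably many nonzero positive operators with mutually orthogonal ranges. This is impossible on a separable Hilbert space.
\end{proof}

When all of the maps fix one point $\zeta$, there is a single vertex, and its group is generated by the derivatives at $\zeta$. Part (2) then contains Theorems 4.5--4.7 of \cite{Q}, with no independence hypothesis, and part (1) lifts them from the quotient to the algebra. The K-theory computation in \cite{Q} extends as well.

\begin{corollary}\label{ktheory}
For every $S\subseteq\cN$, $K_0(C^*(S,\cK))\cong\IZ^2$ and $K_1(C^*(S,\cK))=0$. Every Fredholm operator in $C^*(S,\cK)$ has index zero.
\end{corollary}
\begin{proof}
The K-groups of the cone $C_0$ vanish. Finitely generated subgroups of $\IR^+$ are free abelian, so repeated use of the Pimsner--Voiculescu sequence \cite{PV}, followed by continuity, gives $K_*(\cW_\Lambda)=0$ for all $\Lambda$. Hence $C^*(S,\cK)/\cK$ has $K_0\cong\IZ$ and $K_1=0$. The assertions follow from the six-term exact sequence.
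\end{proof}

\subsection{The Classification of $C^*(S,\cK)$}
For $r>0$, write $\Lambda^r=\{t^r:t\in\Lambda\}$. The unitary operator $(\Theta g)(\xi)=(r\xi^{r-1})^{1/2}g(\xi^r)$ satisfies $\Theta M_f\Theta^*=M_{f(\xi^r)}$ and $\Theta D_{t^r}\Theta^*=D_t$. Therefore,
\begin{equation}\label{rescale}
\Theta\,\cW_{\Lambda^r}\Theta^*=\cW_\Lambda.
\end{equation}
The next lemma shows that there are no other isomorphisms between the summands $\cM_\Sigma$.

\begin{lemma}\label{summand}
Let $\cH$ and $\cH'$ be nonzero Hilbert spaces. If $\cK(\cH)\otimes\cW_\Lambda\cong\cK(\cH')\otimes\cW_{\Lambda'}$, then $\dim\cH=\dim\cH'$ and $\Lambda'=\Lambda^r$ for some $r>0$.
\end{lemma}
\begin{proof}
Suppose $\Lambda\neq\{1\}$, and let $\pi$ be an irreducible representation of $\cW_\Lambda$ by compact operators. The kernel of $\pi|_{C_0}$ consists of the functions that vanish on a closed, $\Lambda$-invariant set $F\subseteq[0,\infty)$. The spectrum of $\pi(E_1)$ contains $e_1(F)$. If $F$ contained a positive number, this spectrum would accumulate at $1$, contrary to compactness. So $\pi$ vanishes on $\cJ_\Lambda$ and is a character of $C(\widehat\Lambda)$.

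Now let $\Lambda$ be arbitrary. The irreducible representations of $\cK(\cH)\otimes\cW_\Lambda$ by compact operators are exactly those of the form $\mathrm{id}\otimes\chi$, where $\chi$ is a character. They all have dimension $\dim\cH$. The intersection of their kernels is $\{0\}$ if $\Lambda=\{1\}$ and is $\cK(\cH)\otimes\cJ_\Lambda$ otherwise. Thus $\dim\cH=\dim\cH'$, and either both groups are trivial or $\cK(\cH)\otimes\cJ_\Lambda\cong\cK(\cH')\otimes\cJ_{\Lambda'}$.

Tensoring with the compact operators changes neither the traces nor their ranges on $K_0$. In the second case, Lemma \ref{trace} therefore shows that either both groups are infinite cyclic, or both are dense and $\log\Lambda'$ is a positive multiple of $\log\Lambda$. Each alternative gives $\Lambda'=\Lambda^r$.
\end{proof}

We say that $S$ is of \emph{interval type} if its graph has at most two components, each consisting of one vertex and having trivial group. We write $S\sim S'$ if both sets are of interval type, or if there is a bijection $\Sigma\mapsto\Sigma'$ between the components of their graphs such that
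\[
|\Sigma'|=|\Sigma|\qquad\text{and}\qquad\Lambda_{\Sigma'}=\Lambda_\Sigma^{r_\Sigma}\quad\text{for some }r_\Sigma>0.
\]

\begin{theorem}\label{classification}
Let $S,S'\subseteq\cN$, and consider the following statements.
\begin{enumerate}
\item $C^*(S,\cK)$ and $C^*(S',\cK)$ are unitarily equivalent.
\item $C^*(S,\cK)$ and $C^*(S',\cK)$ are isomorphic.
\item $C^*(S,\cK)/\cK$ and $C^*(S',\cK)/\cK$ are isomorphic.
\item $S\sim S'$.
\end{enumerate}
Then {\rm(1)}$\Leftrightarrow${\rm(2)}$\Rightarrow${\rm(3)}$\Leftrightarrow${\rm(4)}. If the contact sets are countable, all four statements are equivalent.
\end{theorem}
\begin{proof}
An isomorphism between the two algebras preserves their smallest nonzero closed ideal $\cK$, so it is implemented by a unitary operator. Hence (1)$\Leftrightarrow$(2)$\Rightarrow$(3).

Set $\mathcal Q=\IC I+\cM(S)$ and $\mathcal Q'=\IC I+\cM(S')$. If (4) holds, then $\mathcal Q$ and $\mathcal Q'$ are unitarily equivalent. When the components correspond, this follows from (\ref{rescale}). For a set of interval type, one half-line, or two half-lines joined at infinity, can be smoothly reparametrized as an interval, and the algebra becomes $C([0,1])$ acting on $L^2(0,1)$. By Theorem \ref{structure}, (4) implies (3), and it implies (1) when the contact sets are countable.

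It remains to show that $\mathcal Q\cong\mathcal Q'$ implies (4). Suppose first that $\mathcal Q$ is commutative. Then every component is a single vertex with trivial group, and the spectrum of $\mathcal Q$ is the one-point compactification of $|V|$ disjoint copies of $[0,\infty)$. Exactly $\max\{|V|,2\}$ points of this space have connected complement. The same is true of $\mathcal Q'$, so $S\sim S'$.

Suppose now that $\mathcal Q$ is not commutative. We describe the ideal $\cM(S)$ in terms of $\mathcal Q$ alone. Let $\mathcal C$ be the commutator ideal of $\mathcal Q$. By the proof of Lemma \ref{summand}, its part in $\cM_\Sigma$ is $\cM_\Sigma$ if $|\Sigma|>1$, is $\cJ_{\Lambda_\Sigma}$ if $|\Sigma|=1$ and $\Lambda_\Sigma\neq\{1\}$, and is zero otherwise. In the first two cases, at least one of which occurs, this part acts nondegenerately on $\ell^2(\Sigma)\otimes L$. An element of $\mathcal Q$ that annihilates $\mathcal C$ must vanish on these subspaces. Its scalar part is then zero, because $\cM_\Sigma$ has no identity. So the annihilator $\mathcal C^\perp$ of $\mathcal C$ is the sum of the commutative summands $\cM_\Sigma$.

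It follows that $\mathcal Q/(\mathcal C+\mathcal C^\perp)$ is commutative. Its spectrum is the disjoint union of the groups $\widehat{\Lambda_\Sigma}$ with $|\Sigma|=1$ and $\Lambda_\Sigma\neq\{1\}$, together with a point at infinity. That point is the character of $\mathcal Q$ whose kernel is $\cM(S)$. Each of these dual groups is open and closed in the spectrum, has more than one point, and is connected because $\Lambda_\Sigma$ is torsion-free. Thus the point at infinity is the only connected component that is a single point. Consequently, every isomorphism $\mathcal Q\to\mathcal Q'$ maps $\cM(S)$ onto $\cM(S')$.

The closed ideals of $\cM_\Sigma$ correspond to those of $\cW_{\Lambda_\Sigma}$. By Lemma \ref{expectation}(3), the $\cM_\Sigma$ are therefore exactly the minimal nonzero direct summands of $\cM(S)$. The isomorphism matches them with those of $\cM(S')$, and Lemma \ref{summand} gives (4).
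\end{proof}

\begin{example}
Let $\cW=\cW_{2^{\IZ}}$. If $\varphi\in\cN$ fixes $\zeta\in\IT$ and $\varphi'(\zeta)\neq1$, then $C^*(C_\varphi,\cK)$ is unitarily equivalent to $\cK(L)+\IC I+\cW$. Thus all of these maps generate the same algebra, up to unitary equivalence.

The situation changes with two generators. For irrational $\theta$, let $S_\theta$ consist of two maps in $\cN$ that fix $\zeta$ and have derivatives $e^{-1}$ and $e^{-\theta}$ there. Then $C^*(S_\theta,\cK)\cong C^*(S_{\theta'},\cK)$ if and only if $\IZ+\theta\IZ$ and $\IZ+\theta'\IZ$ are proportional, that is, if and only if $\theta$ and $\theta'$ lie in the same orbit of $GL_2(\IZ)$.
\end{example}

\section{Uncountable Contact Sets}\label{dimensionsection}

The relation $\sim$ ignores the position of the contact set in $\IT$. We show that the algebra does not, by measuring the overlap of the operators
\[
Q_v=W_vE_1W_v^*\qquad(v\in\IT).
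\]
By Theorem \ref{structure}(2), $Q_v$ is a noncompact positive contraction in $C^*(S,\cK)$ whenever $v\in V(S)$.

\begin{lemma}\label{overlap}
If $u,v\in\IT$ are distinct, then $\|Q_vQ_u\|_2^2\le\dfrac1{2|u-v|}$.
\end{lemma}
\begin{proof}
Let $z(y)=\omega_v^{-1}(1+iy)$. Since $\widehat{E_1g}(iy)=\langle g,e_{1-iy}\rangle$, the Paley--Wiener theorem and (\ref{kernelform}) give
\[
\|Q_vQ_u\|_2^2=\frac1{2\pi}\int_\IR\|Q_uW_ve_{1-iy}\|^2dy=\frac1{4\pi}\int_\IR\|Q_uk_{z(y)}\|^2dy.
\]
Again by (\ref{kernelform}), $\|Q_uk_z\|^2=x/(1+x)$, where $x=\RE\omega_u(z)$. For $z=z(y)$, (\ref{change}) gives $x=q_u/(1+(y-y_u)^2)$. Hence
\[
\|Q_vQ_u\|_2^2=\frac1{4\pi}\int_\IR\frac{q_u\,dy}{1+q_u+y^2}=\frac{q_u}{4\sqrt{1+q_u}}\le\frac{\sqrt{q_u}}4=\frac1{2|u-v|}.\qedhere
\]
\end{proof}

The next lemma tests an operator on kernel functions along horocycles, a device taken from Kriete and Moorhouse \cite{KM}.

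\begin{lemma}\label{berezin}
Let $S\subseteq\cN$, and let $X\in C^*(S,\cK)$ be positive and not compact. There exist $u\in V(S)$ and $n\in\IN$ such that $\langle Xk_z,k_z\rangle\geq1/n$ whenever
\begin{equation}\label{region}
|z-u|\le1/n\qquad\text{and}\qquad1/16\le\RE\omega_u(z)\le4.
\end{equation}
\end{lemma}
\begin{proof}
Fix $u\in V(S)$. For $A\in C^*(S,\cK)$, let $Y=\Gamma^{-1}([A])$, and define the function $g_A\in\IC+C_0$ by $\cE(Y_{uu})=M_{g_A}$. Write $\omega_u(z)=x+iy$. We claim that
\begin{equation}\label{limit}
\langle Ak_z,k_z\rangle-\int_0^\infty g_A(\xi)\,2xe^{-2x\xi}\,d\xi\longrightarrow0
\end{equation}
as $z\to u$ with $1/16\le x\le4$. Both terms are linear in $A$ and bounded by $\|A\|$, so it suffices to check (\ref{limit}) on a set with dense span.

The claim is clear for $A=I$. It holds for compact $A$ because $k_z\to0$ weakly. Let $A=W_pM_fD_tW_{p'}^*$ with $f\in C_0$. If $p\neq u$, then $\RE\omega_p(z)\to0$, and (\ref{kernelform}) shows that $\|M_f^*W_p^*k_z\|\to0$. Thus both terms in (\ref{limit}) tend to zero. The case $p'\neq u$ follows by taking adjoints. If $p=p'=u$, then
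\[
\langle Ak_z,k_z\rangle=2xt^{1/2}\int_0^\infty f(\xi)e^{-(1+t)x\xi}e^{i(t-1)y\xi}\,d\xi.
\]
For $t=1$, this is the integral in (\ref{limit}). For $t\neq1$, it tends to zero by the Riemann--Lebesgue lemma, since $|y|\to\infty$ and the functions $fe_{(1+t)x}$ form a compact subset of $L^1$. This proves the claim.

The operator $\Gamma^{-1}([X])$ is positive and nonzero, so one of its diagonal entries is nonzero. Take $u$ to be the corresponding vertex. Since $\cE$ is faithful, $g_X$ is nonnegative and not identically zero. For $A=X$, the integral in (\ref{limit}) then has a positive minimum on $1/16\le x\le4$, and the lemma follows.
\end{proof}

\begin{theorem}\label{dimension}
Let $S,S'\subseteq\cN$, and suppose that $UC^*(S,\cK)U^*\subseteq C^*(S',\cK)$ for some unitary operator $U$. If $s>0$ and $V(S')$ has $s$-dimensional Hausdorff measure zero, then so does $V(S)$. In particular, if $C^*(S,\cK)\cong C^*(S',\cK)$, then $V(S)$ and $V(S')$ have the same Hausdorff dimension.
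\end{theorem}
\begin{proof}
For each $v\in V(S)$, apply Lemma \ref{berezin} to $X_v=UQ_vU^*\in C^*(S',\cK)$. This gives a point $h(v)\in V(S')$ and an integer $n(v)$. Fix $n$, and set $V_n=\{v:n(v)=n\}$ and $m=2n^2$. We will prove the following statement:
\begin{itemize}
\item[$(*)$] If $\Delta\subseteq\IT$ is a closed arc of length $0<r\le1/(4n)$, then $V_n\cap h^{-1}(\Delta)$ can be covered by fewer than $m$ sets of diameter at most $2\pi m^2r$.
\end{itemize}
Applying $(*)$ to covers of $V(S')$ by short arcs shows that each $V_n$ has $s$-dimensional measure zero. This gives the first assertion. The second follows because isomorphisms are implemented by unitaries.

Let $\Delta=\{e^{i\theta}:\theta_0\le\theta\le\theta_0+r\}$, let $\rho=\sqrt{1-r^2}$, and consider the points
\[
z=\rho e^{i\theta},\qquad\theta_0+2r\le\theta\le\theta_0+3r.
\]
For every $u\in\Delta$, we have $r/2\le|z-u|\le4r$ and $\RE\omega_u(z)=r^2/|z-u|^2$. Thus (\ref{region}) holds.

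Suppose $v_1,\dots,v_m$ are distinct points of $V_n\cap h^{-1}(\Delta)$. Let $d$ be the smallest distance between two of them, and let $Y=\sum_jX_{v_j}$. For each $z$ as above,
\begin{equation}\label{count}
2m=\frac{m^2}{n^2}\le\langle Yk_z,k_z\rangle^2\le\|Yk_z\|^2\le m+\sum_{i\neq j}\|X_{v_i}X_{v_j}k_z\|.
\end{equation}
For any Hilbert--Schmidt operator $A$, expanding $k_z$ in the monomial basis gives
\[
\int_0^{2\pi}\|Ak_{\rho e^{i\theta}}\|^2d\theta\le2\pi(1-\rho^2)\|A\|_2^2=2\pi r^2\|A\|_2^2.
\]
By Lemma \ref{overlap} and the Cauchy--Schwarz inequality, the average of $\|X_{v_i}X_{v_j}k_z\|$ over our interval of values of $\theta$ is at most $(\pi r/d)^{1/2}$ for $i\ne j$. Averaging (\ref{count}) yields $m\le m^2(\pi r/d)^{1/2}$, so $d\le\pi m^2r$.

Therefore a maximal subset of $V_n\cap h^{-1}(\Delta)$ whose points are more than $\pi m^2r$ apart has fewer than $m$ elements. The closed disks of radius $\pi m^2r$ about these points cover $V_n\cap h^{-1}(\Delta)$, which proves $(*)$.
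\end{proof}

\begin{corollary}
Let $S\subseteq\cN$, and suppose $V(S)$ has the cardinality of the continuum. There are sets $S_s\subseteq\cN$, $0\le s\le1$, such that the algebras $C^*(S_s,\cK)$ are pairwise non-isomorphic, while every quotient $C^*(S_s,\cK)/\cK$ is isomorphic to $C^*(S,\cK)/\cK$.
\end{corollary}
\begin{proof}
Choose a bijection $h$ of $V(S)$ onto a subset of $\IT$ of Hausdorff dimension $s$. Form $S_s$ by replacing each map with data $(\zeta,\eta,t,c)$ by the map with data $(h(\zeta),h(\eta),t,c)$. Then $S_s\sim S$, and Theorems \ref{classification} and \ref{dimension} apply.
\end{proof}

\begin{example}
For $F\subseteq\IT$, let $S_F=\{z\mapsto(z+\zeta)/2:\zeta\in F\}$. All countably infinite sets $F$ give unitarily equivalent algebras $C^*(S_F,\cK)$. Cantor sets of different Hausdorff dimensions give non-isomorphic algebras with isomorphic quotients.
\end{example}

\section{The Structure of $C^*(S)$}\label{withoutK}

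We now remove the compact operators from the list of generators. For $\zeta\in\IT$ and $0<t<1$, set
\[
\ell_{\zeta,t}(z)=tz+(1-t)\zeta.
\]
This map has data $(\zeta,\zeta,t,1-t)$. It is the only map with data $(\zeta,\zeta,t,c)$ for which the coefficient $c+t-1$ in Lemma \ref{halfplane} vanishes.

Let $P$ be the projection of $H^2(\ID)$ onto the constants, and write $f\otimes g$ for the rank-one operator $\langle\,\cdot\,,g\rangle f$. We will use Shapiro's theorem \cite{Shapiro} that $\|C_\psi|_{zH^2(\ID)}\|<1$ whenever $\psi(0)=0$ and $\psi$ is not inner. It implies that $C_\psi^n\to P$ in norm for every $\psi\in\cN$ that fixes $0$.

\begin{lemma}\label{single}
Let $\varphi$ be a nonconstant linear-fractional self-map of $\ID$ with $\varphi(0)\neq0$. If $\varphi$ is neither an involution nor one of the maps $\ell_{\zeta,t}$, then $\cK\subseteq C^*(C_\varphi)$.
\end{lemma}
\begin{proof}
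Let $\cA=C^*(C_\varphi)$. It suffices to show that $P\in\cA$ and that the constant function $1$ is cyclic for $\cA$. By the Denjoy--Wolff theorem, the following three cases are exhaustive.

\emph{Case 1: $\varphi\in\cN$ fixes a point $p\in\ID$} (compare \cite{Guyker}). Conjugating $\varphi$ by an automorphism and using Shapiro's theorem, we see that $C_\varphi^n\to1\otimes K_p$ in norm. Multiplying this limit by its adjoint gives $P\in\cA$. The points $\varphi_n(0)$ converge to $p$ and, since $\varphi$ is injective and $p\neq0$, never equal $p$. So the vectors $C_\varphi^{*n}1=K_{\varphi_n(0)}$ have dense span.

\emph{Case 2: $\varphi\in\cN$ has data $(\zeta,\zeta,t,c)$ with $t\le1$.} Put $a=2\RE c$, $b=c+t-1$, and $\cA'=W_\zeta^*\cA W_\zeta$. By hypothesis, $b\neq0$. Also $b\neq a$, since $b-a=t-1-\bar c$ has negative real part. Consider the norm-holomorphic function
\[
F(r)=(I+rbJ)E_{ra}(I+r\bar bJ^*)\qquad(r\in\Upsilon).
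\]
The map $\varphi_n$ has data $(\zeta,\zeta,t^n,r_nc)$, where $r_n=1+t+\dots+t^{n-1}$, and $r_nc+t^n-1=r_nb$. By Lemma \ref{halfplane},
\[
F(r_n)=t^nW_\zeta^*C_\varphi^nC_\varphi^{*n}W_\zeta\in\cA'.
\]
If $t=1$, then $r_n=n$. If $t<1$, the points $r_n$ accumulate at $1/(1-t)\in\Upsilon$. Every bounded linear functional that vanishes on $\cA'$ then vanishes on all of $F(\Upsilon)$ by the identity theorem, so $F(\Upsilon)\subseteq\cA'$. In both cases, $F(n)\in\cA'$ for every $n\in\IN$.

Let $j_s(\xi)=e^{s-\xi}$ for $\xi>s$ and $j_s(\xi)=0$ otherwise. The map $s\mapsto j_s\in L$ is bounded and continuous, $j_0=e_1$, and $(J^*g)(s)=\langle g,j_s\rangle$. Hence, in norm,
\[
nJE_{na}J^*=\int_0^\infty ne^{-nas}\,j_s\otimes j_s\,ds\longrightarrow a^{-1}e_1\otimes e_1.
\]
By (\ref{JHS}), the other three terms of $F(n)/n$ tend to zero. Since $b\neq0$, we obtain $e_1\otimes e_1\in\cA'$. The function $W_\zeta e_1$ is constant, so $P\in\cA$.

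Finally, $J^*e_1=e_1/2$ and $Je_{1+na}=(e_1-e_{1+na})/(na)$, so
\[
F(n)e_1=\Big(1+\frac{n\bar b}2\Big)\Big(\Big(1-\frac ba\Big)e_{1+na}+\frac ba\,e_1\Big).
\]
Thus $e_{1+na}\in\cA'e_1$ for all but at most one $n$. These vectors have dense span, because the points $1+na$ violate the Blaschke condition in $\Upsilon$.

\emph{Case 3: $\varphi$ is an automorphism.} Let $\alpha=\varphi^{-1}(0)$ and $\beta=\varphi_2^{-1}(0)$. These points are distinct and nonzero, since $\varphi(0)\neq0$ and $\varphi$ is not an involution. Evaluating on kernel functions shows that
\[
(1-|\alpha|^2)C_\varphi C_\varphi^*=(I-\bar\alpha T_z)(I-\alpha T_z^*).
\]
Since $T_zT_z^*=I-P$, the algebra $\cA$ contains $R_\alpha:=\bar\alpha T_z+\alpha T_z^*+|\alpha|^2P$. In the same way, it contains $R_\beta$. The vector $R_\alpha^n1$ is a polynomial of degree exactly $n$, so $1$ is cyclic.

If $\beta=s\alpha$ with $s$ real, then $R_\beta-sR_\alpha=(s^2-s)|\alpha|^2P$, and $P\in\cA$. Otherwise, $\beta R_\alpha-\alpha R_\beta$ is a nonzero multiple of $X=T_z+\lambda P$ for some $\lambda\in\IC$. If $\lambda\ne0$, then $P=|\lambda|^{-2}(X^*X-I)$. If $\lambda=0$, then $P=I-XX^*$.
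\end{proof}

\begin{theorem}\label{compacts}
Let $S$ be a nonempty set of nonconstant linear-fractional self-maps of $\ID$ that does not contain the identity map. Then $\cK\not\subseteq C^*(S)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] Every map in $S$ fixes $0$.
\item[(b)] There is a point $\zeta\in\IT$ such that $S\subseteq\{\ell_{\zeta,t}:0<t<1\}$.
\item[(c)] $S$ consists of a single involution.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (a), the constants reduce $C^*(S)$. In case (b), $W_\zeta^*C^*(S)W_\zeta\subseteq\IC I+\cW_{\IR^+}$ by Lemma \ref{halfplane}, and this algebra contains no nonzero compact operator. In case (c), the generator $X$ satisfies $X^2=I$, so $XX^*+X^*X$ is central in $C^*(S)$. If $C^*(S)$ contained $\cK$, this element would be a scalar. Then $C^*(S)$ would be spanned by $I$, $X$, $X^*$, and $XX^*$, which is absurd.

Conversely, suppose $\cK\not\subseteq C^*(S)$. By Lemma \ref{single}, every composite of maps from $S$ fixes $0$, is an involution, or is one of the maps $\ell_{\zeta,t}$.

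Suppose some composite is $\ell_{\zeta,t}$, and let $\psi\in S$. The maps $\psi\circ\ell_{\zeta,t^n}$ are not automorphisms, and at most one of them fixes $0$. So $\psi\circ\ell_{\zeta,t^n}=\ell_{\zeta',t'}$ for some $n$, $\zeta'$, and $t'$. The left side sends $\IT\setminus\{\zeta\}$ into $\ID$, which forces $\zeta'=\zeta$. Hence $\psi(z)=sz+(1-s)\zeta$ with $s>0$. As $\psi$ is a self-map other than the identity, $s<1$. Thus (b) holds.

Suppose no composite has this form and (a) fails. Then $S$ contains an involution $\iota$ with $\iota(0)\neq0$. Let $\psi\in S$. Recall that an involution of $\ID$ is determined by its value at $0$, and also by its unique fixed point in $\ID$. If $\psi(0)=0$, then $\iota\circ\psi$ sends $0$ to $\iota(0)$, so it is an involution and equals $\iota$. This makes $\psi$ the identity, which is excluded. Hence $\psi$ is an involution. If $\psi\neq\iota$, then $\iota\circ\psi$ does not fix $0$ and is again an involution. In that case $\psi$ commutes with $\iota$ and shares its fixed point, which is a contradiction. Thus (c) holds.
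\end{proof}

For $S\subseteq\cN$, only (a) and (b) can occur, and we can identify $C^*(S)$ in both cases. A map $\varphi\in\cN$ that fixes $0$ has the form $\varphi(z)=\lambda z/(1-\mu z)$. Its Krein adjoint is the affine map $\varphi^\dagger(z)=\bar\lambda z+\bar\mu$, which also lies in $\cN$.

\begin{theorem}\label{exceptional}
Let $S\subseteq\cN$ be nonempty.
\begin{enumerate}
\item If $S\subseteq\{\ell_{\zeta,t}:0<t<1\}$, then $C^*(S)$ is unitarily equivalent to $\IC I+\cW_\Lambda$, where $\Lambda$ is generated by $\{t:\ell_{\zeta,t}\in S\}$.
\item If every map in $S$ fixes $0$, then $C^*(S)$ is unitarily equivalent to $\IC\oplus C^*(S^\dagger)$, where $S^\dagger=\{\varphi^\dagger:\varphi\in S\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), Lemma \ref{halfplane} gives $W_\zeta^*C_{\ell_{\zeta,t}}W_\zeta=t^{-1/2}E_{1-t}D_t$ with no error term, and Lemma \ref{generated} applies.

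In (2), the projection $P$ commutes with $C^*(S)$ and belongs to it by Shapiro's theorem. For $\varphi(z)=\lambda z/(1-\mu z)$ and $w\in\ID$,
\[
T_z^*C_\varphi T_zK_w=\frac{\lambda}{1-(\mu+\lambda\bar w)z}=\lambda C_{\varphi^\dagger}^*K_w.
\]
Hence $C^*(S)=\IC P+T_zC^*(S^\dagger)T_z^*$.
\end{proof}

The reduction in (2) is needed only once. Indeed, if every map in $S^\dagger$ also fixes $0$, then $S$ consists of maps $z\mapsto\lambda z$, and $C^*(S)$ is the algebra of diagonal operators with convergent entries. Theorems \ref{structure}, \ref{compacts}, and \ref{exceptional} therefore determine $C^*(S)$ up to unitary equivalence for every $S\subseteq\cN$ with countable contact set. For $S=\{\ell_{1,t}:0<t<1\}$, part (1) identifies the algebra that Quertermous described modulo its commutator ideal in \cite{Qsemi}.

\begin{corollary}\label{three}
Suppose $\varphi\in\cN$ fixes $\zeta\in\IT$ and $\varphi'(\zeta)\neq1$. Let $p\in\IC\cup\{\infty\}$ be the other fixed point of $\varphi$. Then $C^*(C_\varphi)$ is unitarily equivalent to
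\[
\begin{cases}
\cK(L)+\IC I+\cW&\text{if }p\neq0,\infty,\\
\IC I+\cW&\text{if }p=\infty,\\
\IC\oplus(\IC I+\cW)&\text{if }p=0.
\end{cases}
\]
These three algebras are pairwise non-isomorphic.
\end{corollary}
\begin{proof}
We have $p=\infty$ exactly when $\varphi=\ell_{\zeta,t}$ for some $t$. If $p=0$, then $\varphi^\dagger$ is affine and fixes $\zeta$, so it has this form. The three descriptions now follow from Theorems \ref{structure}, \ref{compacts}, and \ref{exceptional} and from (\ref{rescale}). By Corollary \ref{ktheory} and its proof, the $K_0$-groups are $\IZ^2$, $\IZ$, and $\IZ^2$. The first algebra has trivial center, and the third does not.
\end{proof}

Table \ref{summary} collects the results for a single generator. In the two rows marked $(\dagger)$, a direct summand $\IC$ must be added when $\varphi(0)=0$.

\begin{table}[h]
\centering
\caption{The Structure of $C^*(C_\varphi)$ for $\varphi\in\cN$}\label{summary}
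\begin{tabular}{p{2.6in}p{2.05in}}
\hline
Conditions on $\varphi$ & $C^*(C_\varphi)$ is isomorphic to\\ \hline
$\varphi(z)=\lambda z$ & the convergent sequences\\[3pt]
$\|\varphi\|_\infty<1$, not of the preceding form $(\dagger)$ & $\cK+\IC I$\\[3pt]
$\varphi(\zeta)=\eta$ for distinct $\zeta,\eta\in\IT$ $(\dagger)$ & $\cK+\IC I+M_2(\cW_{\{1\}})$\\[3pt]
$\varphi(\zeta)=\zeta\in\IT$, $\varphi'(\zeta)=1$ & $\cK+\IC I+\cW_{\{1\}}$\\[3pt]
fixes $\zeta\in\IT$ and $p\notin\{\zeta,0,\infty\}$ & $\cK+\IC I+\cW$\\[3pt]
fixes $\zeta\in\IT$ and $\infty$ & $\IC I+\cW$\\[3pt]
fixes $\zeta\in\IT$ and $0$ & $\IC\oplus(\IC I+\cW)$\\ \hline
\end{tabular}
\end{table}

\end{document}
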